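\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Ther}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\mathrm{binomial}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}_{[#1]}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Two-way Linear Probing at Every Load Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract.}
We determine the best worst-case performance attainable by linear probing with two uniform hash functions. Suppose that $m=\alpha n$ keys are inserted on-line into $n$ cells, where $\alpha$ is bounded away from zero and may tend to one at any rate for which $n-m\to\infty$. We give an insertion strategy whose largest cluster has size
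\[
(1+o(1))\,\frac{\log_2\log(n-m)}{1-\alpha}
\]
with high probability, and we prove that no strategy does better. The optimal maximum unsuccessful search time is twice this quantity. Earlier bounds concerned constant $\alpha$ and were apart by a factor of order $(1-\alpha)^{-2}$. We also prove the conjecture of Dalal, Devroye and Malalla that their algorithm \textsc{WalkFirst} has maximum search time at most $4(1-\alpha)^{-1}\log_2\log n+O(1)$ for every constant $\alpha<1$.

\bigskip
\noindent\textsc{Categories and Subject Descriptors:} E.2 (hash tables); F.2.2 (searching); G.3 (probabilistic algorithms)

\bigskip
\noindent\textsc{General Terms:} Theory, Algorithms

\bigskip
\noindent\textsc{Additional Keywords and Phrases:} Two-way linear probing, maximum cluster size, high load factor, balanced allocations, Lipschitz envelope, layered induction.

\section{Introduction}

A linear probing table stores $m$ keys in a circular array of $n>m$ cells. A key starts at a hashed cell and moves right until it meets an empty one. The longest search is therefore governed by the largest \emph{cluster}, a cluster being a maximal run of occupied cells. In \emph{two-way} linear probing, every key is offered two random starting cells, and an insertion strategy selects one of them. Keys are never moved afterwards, and a search follows both probe sequences.

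For a constant load factor $\alpha=m/n$, Dalal, Devroye and Malalla \cite{DDM} showed that a good strategy keeps all clusters of size $O(\log\log n)$. Their bounds place the optimal maximum cluster size between
\[
\log_2\log n-O(1)
\qquad\text{and}\qquad
\frac{3-\alpha+2\sqrt{2-\alpha}}{(1-\alpha)^2}\,\log_2\log n+O(1).
\]
This leaves open the leading constant, its order of growth as $\alpha$ approaches one, and the behavior of tables that are almost full. We answer these three questions.

\subsection{Background}

\subsubsection*{One Probe Sequence}

An unsuccessful search in classical linear probing takes expected time of order $(1-\alpha)^{-2}$; see Knuth \cite{Knuth}. For constant $\alpha$, Pittel \cite{Pittel} found that the largest cluster has about $(\alpha-1-\log\alpha)^{-1}\log n$ cells. Chassaing and Louchard \cite{CL} showed that clusters of size $\Theta(n)$ appear when the number of empty cells falls to order $\sqrt n$.

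\subsubsection*{Two Sequences: the Average Case}

Azarmehr, Bender, Kuszmaul and Silver \cite{ABKS} recently studied expected costs at load factor $1-\eps$. For $1/\eps=n^{o(1)}$, they obtain expected query time $O(\log(1/\eps))$ and amortized expected insertion time $O(1/\eps)$ without ever changing the hash function used by a key, and they prove these orders optimal for such algorithms. Their strategy makes the cell filled by an insertion approximately uniform among the empty cells. Still smaller costs are possible if keys may switch hash functions. These theorems concern expected times, whereas we study the maximum over the whole table.

\subsubsection*{Two Sequences: the Worst Case}

The best worst-case bounds known to us are those of \cite{DDM}; see also Malalla's thesis \cite{Malalla}. They assume that $\alpha$ is constant, and the algorithms cut the table into blocks. Algorithm \textsc{DecideFirst} balances the numbers of keys that start in the blocks. Its maximum unsuccessful search time is at most $12(1-\alpha)^{-2}\log_2\log n+O(1)$. Algorithm \textsc{WalkFirst} balances the numbers of keys stored in the blocks. It was analyzed for $\alpha<1/2$, where the bound is $4(1-\delta)^{-1}\log_2\log n+O(1)$ for any fixed $\delta\in(2\alpha,1)$. On the evidence of simulations, the authors conjectured the bound $4(1-\alpha)^{-1}\log_2\log n+O(1)$ for all $\alpha<1$.

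A third algorithm of \cite{DDM}, \textsc{LocallyLinear}, has search time at most $2(1-\alpha)^{-1}\log_2\log n+O(1)$. Its probes wrap around inside the blocks, so it lies outside the two-way linear probing model.

\subsection{New Results}

Write
\[
K=n-m,\qquad \eps=K/n=1-\alpha,\qquad \Lambda=\log_2\log K .
\]
Our main result is that, whenever $\alpha$ is bounded away from zero and $K\to\infty$, the smallest maximum cluster size that a strategy can guarantee with high probability lies between
\[
\frac{\Lambda-\log_2\log\Lambda-O(1)}{1-\alpha}
\qquad\text{and}\qquad
\frac{\Lambda+O(\sqrt{\Lambda\log\Lambda})}{1-\alpha}\,,
\]
with absolute implied constants (Theorems \ref{lower} and \ref{main}). The optimal maximum unsuccessful search time is $(2+o(1))\Lambda/(1-\alpha)$. In particular, a second choice postpones the giant cluster from $K\approx\sqrt n$ until $K$ is bounded.

The upper bound combines two devices. The first holds about $\Lambda$ empty cells in reserve in every \emph{sliding} window, and applies a greedy rule only to the few keys that would use the reserve. For constant $\alpha$ this suffices, and it needs $o(n)$ extra bits (Theorem \ref{quota}). The second keeps the empty cells evenly spread in an almost full table, by steering the keys according to a Lipschitz envelope of the current irregularities. The resulting estimate (Theorem \ref{regular}) does not deteriorate as the table fills up.

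Finally, Theorem \ref{walk} proves the conjecture on \textsc{WalkFirst}, including its additive $O(1)$ term.

\subsubsection*{Organization and Conventions}

Section \ref{tools} collects known tools. The lower bound is in Section \ref{lowerSec}, the optimal algorithms are in Section \ref{upperSec}, and \textsc{WalkFirst} is treated in Section \ref{walkSec}. Two lemmas for that section are proved in the appendix.

We always assume that $m/n$ is bounded away from zero, that $K\to\infty$, and that $n$ is large. A \emph{constant} load factor means $m=\floor{\alpha n}$ with $\alpha\in(0,1)$ fixed. Logarithms without a base are natural, and w.h.p.\ means with probability tending to one. Keys are numbered $1,\dots,m$ in order of arrival, and cells are integers modulo $n$. As in \cite{DDM}, the algorithms know $n$ and $m$, time is counted in probes of the hash table, and an algorithm that uses blocks assumes that their size divides $n$. The maximum unsuccessful search time is the largest number of probes, over all pairs of starting cells, needed for both sequences to reach an empty cell. It is at most $2M+2$ if the largest cluster has size $M$.

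\section{Tools}\label{tools}

We work in the model of \cite{DDM}.

\begin{Def}
In a \emph{two-way linear probing algorithm}, each arriving key draws two independent uniform \emph{initial cells}, independently of the past. The first empty cell at or after an initial cell is its \emph{terminal cell}. An on-line, possibly randomized, rule selects one initial cell, and the key is stored permanently in the corresponding terminal cell.
\end{Def}

The key \emph{lands} at the selected initial cell, and its \emph{displacement} is the distance it travels from there. Two elementary facts will be used.

\begin{enumerate}
\item[(F1)] The set of occupied cells depends only on the multiset of landing cells \cite{Knuth}. Adding a key adds one cell to this set.
\item[(F2)] If a fully occupied interval $I$ has an empty left neighbor, then no key has entered $I$ from outside. Hence the keys that landed in $I$ would fill $I$ if they were inserted alone.
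\end{enumerate}

If $B$ is binomial, Chernoff's bounds give, for $a>0$,
\begin{equation}\label{chernoff}
\begin{aligned}
\prob{B\ge\mu+a}&\le e^{-a^2/(2\mu+a)} &&\text{when } \Exp{B}\le\mu,\\
\prob{B\le\mu/2}&\le e^{-\mu/8} &&\text{when } \Exp{B}\ge\mu .
\end{aligned}
\end{equation}

The \emph{greedy process} of Azar et al.\ \cite{ABKU} puts each ball into the less loaded of two independent uniform bins. We need the following result about it in the appendix only.

\begin{Ther}[Peres, Talwar and Wieder \cite{PTW}; see also \cite{TW}]\label{ptw}
There are absolute constants $a,b>0$ such that, for all $N$ and $t$, the loads $g_1,\dots,g_N$ of the greedy process with $t$ balls and $N$ bins satisfy $\Exp{\sum_i e^{a|g_i-t/N|}}\le bN$. In particular, $\Exp{\sum_i|g_i-t/N|}\le C_0N$ with $C_0=b/a$.
\end{Ther}

Two choices can also simulate any distribution that is close to uniform. The next lemma is the discrete form of an observation of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR}.

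\begin{Lem}\label{thin}
Let $\rho$ be a function on the cells with values in $[1/2,3/2]$ and average $1$. Suppose that a key with first initial cell $x$ lands there with probability $\rho(x)-1/2$, and otherwise lands at its second initial cell. Then it lands at each cell $y$ with probability $\rho(y)/n$.
\end{Lem}
\begin{proof}
The second cell is used with probability $1/2$, independently of its value. The probability in question is thus $(\rho(y)-1/2)/n+1/(2n)$.
\end{proof}

\section{The Price of a High Load}\label{lowerSec}

The lower bound of \cite{DDM} finds about $\log_2\log n$ keys with a common landing cell. We find such a pile among the very last keys, at a place where the empty cells are already about $1/\eps$ apart on average. The pile is built in rounds, as in \cite{ABKU}.

\begin{Ther}\label{lower}
There is an absolute constant $C$ with the following property. Let
\[
L_0=\frac{\Lambda-\log_2\log\Lambda-C}{1-\alpha}\,.
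\]
For every two-way linear probing algorithm, w.h.p., some key has displacement at least $L_0$, and the final table contains two disjoint fully occupied intervals of at least $L_0$ cells each. In particular, the maximum unsuccessful search time is at least $2L_0$.
\end{Ther}

\begin{proof}
Put
\[
J=\floor{\log_2\frac{\log K}{2\log(64\Lambda^3)}},\qquad r=J-2,\qquad T=\floor{K/\Lambda^2}.
\]
Then $J=\Lambda-\log_2\log\Lambda-O(1)\le\Lambda$. Assign the cell $x\in\{0,\dots,n-1\}$ to \emph{bin} $\floor{\eps x}$. There are $K$ bins, each with at least $1/(2\eps)$ cells, and any $i$ consecutive bins contain more than $i/\eps-1$ cells. The \emph{span} of a bin consists of that bin and the next $r-1$ bins.

Split the last $JT\le K/\Lambda$ keys into $J$ rounds of $T$ keys. Just before the first round, the average number of empty cells in a span is at most $r(1+1/\Lambda)\le r+1$. Let $S_0$ be the set of bins whose spans have at most $r+1$ empty cells at that time. By Markov's inequality, $|S_0|\ge K/(r+2)\ge K/\Lambda$.

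Let $S_j$ be the set of bins of $S_{j-1}$ that are \emph{hit} in round $j$, meaning that a key of that round lands in them. Define $x_0=1/\Lambda$ and $x_j=x_{j-1}^2/(64\Lambda^2)$, so that
\[
x_j=64\Lambda^2\,(64\Lambda^3)^{-2^j}\ge K^{-1/2}\qquad(0\le j\le J).
\]
Condition on the history before round $j$, and suppose that $|S_{j-1}|\ge x_{j-1}K$. While fewer than $x_{j-1}K/2$ bins of $S_{j-1}$ have been hit, the next key has both initial cells in unhit bins of $S_{j-1}$ with conditional probability at least $(x_{j-1}/4)^2$. In that case a new bin is hit, whatever the algorithm decides. Hence $|S_j|$ stochastically dominates
\[
\min\left\{x_{j-1}K/2,\ \bin(T,x_{j-1}^2/16)\right\}.
\]
The binomial has mean at least $2x_jK$. By \eqref{chernoff}, $|S_j|<x_jK$ has conditional probability at most $e^{-\sqrt K/4}$. Summing over the rounds shows that $|S_J|\ge\sqrt K$ w.h.p.

During the rounds, at least $r+2$ keys land in each bin of $S_J$, and its span has room for at most $r+1$ of them. One of these keys therefore passes over the last $r-1$ bins of the span. These bins are fully occupied and contain at least $(r-1)/\eps-1\ge(J-4)/\eps$ cells. Finally, since $\sqrt K>2r$, two bins of $S_J$ have disjoint spans.
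\end{proof}

\section{Hashing with a Reserve}\label{upperSec}

The two optimal algorithms of this section have the same outline. Most keys follow a default rule, which must leave $h$ empty cells in every window, where
\[
h=\ceil{\Lambda}+1 .
\]
The other keys are \emph{marked}, and we place them so that fewer than $h$ land in any window. Treating a small overflow by a second mechanism is a familiar idea from backyard and iceberg hashing \cite{ANS,Tiny}. Here the overflow shares the table with the other keys, and the windows overlap.

\subsection{The Rule for Marked Keys}

Fix a family of intervals, called \emph{windows}, that cover the table and have at most $2\Lambda/\eps$ cells each. The \emph{pressure} of a cell is the maximum, over the windows containing it, of the number of marked keys that have so far landed in the window. The \emph{reserve rule} says that a marked key lands at its initial cell of smaller pressure, with ties broken arbitrarily.

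We analyze this rule by a weighted form of the layered induction of \cite{ABKU}. The weights are needed because $m$ may be much larger than $K$. Key $t$ receives the weight
\[
w_t=\left(\frac{n-t}{K}\right)^2 .
\]
The weights decrease with $t$, are at least $1$, and satisfy $\sum_{t\le m}1/w_t\le2K$.

\begin{Lem}\label{reserve}
Suppose that keys are marked on arrival by any on-line procedure, which may inspect their initial cells, and that marked keys obey the reserve rule. If the expected total weight of the marked keys is $o(K\Lambda^{-5})$, then w.h.p.\ fewer than $h$ marked keys land in each window.
\end{Lem}

\begin{proof}
The \emph{rank} of a marked key is one plus the pressure of its landing cell just before it lands. The $i$-th marked key to land in a window has rank at least $i$, so it suffices to exclude ranks $h$ and above. Let $KV_i(t)$ be the total weight of the marked keys of rank at least $i$ among the first $t$ keys. Put
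\[
x_i=\Lambda^{-4-2^{i-1}},\qquad\text{so that}\qquad x_1=\Lambda^{-5},\quad x_{i+1}=\Lambda^4x_i^2 .
\]
By the hypothesis and Markov's inequality, $V_1(m)\le x_1$ w.h.p.

Let $i\ge1$. Key $t$ can have rank at least $i+1$ only if both its initial cells have pressure at least $i$. Each such cell shares a window with the landing cell of an earlier key of rank at least $i$. If $V_i(t-1)\le x_i$, there are at most $Kx_i/w_t$ of these earlier keys, and each accounts for at most $4\Lambda/\eps$ cells. The fraction of cells with pressure at least $i$ is then at most $4\Lambda x_i/w_t$. Since $V_i(m)\le x_i$ implies $V_i(t-1)\le x_i$, an event determined before key $t$ arrives,
\[
\Exp{V_{i+1}(m)\,\ind{V_i(m)\le x_i}}
\le\frac1K\sum_{t=1}^m w_t\left(\frac{4\Lambda x_i}{w_t}\right)^2
\le32\Lambda^2x_i^2 .
\]
Thus $\prob{V_{i+1}(m)>x_{i+1},\ V_i(m)\le x_i}\le32/\Lambda^2$, and
\[
\prob{V_h(m)>x_h}\le o(1)+32h/\Lambda^2=o(1).
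\]
As $2^{h-1}\ge\log K$ and $\Lambda>e$, we have $x_h<1/K$. A single key of rank at least $h$ would make $V_h(m)\ge1/K$.
\end{proof}

\subsection{Constant Load: algorithm \textsc{Quota}}

Let $\alpha$ be constant. Cut the table into blocks of size $b$, where
\[
b=\ceil{\sqrt\Lambda},\qquad Q=\ceil{\alpha b+b^{2/3}},\qquad r=\ceil{\frac{b+h}{b-Q}} .
\]
The windows are all unions of $r$ consecutive blocks, so their size is $rb=(1+o(1))\Lambda/\eps$. Algorithm \textsc{Quota} looks at the block of a key's first initial cell. If fewer than $Q$ unmarked keys have landed in that block, the key is unmarked and lands at its first initial cell. Otherwise it is marked and obeys the reserve rule.

The algorithm keeps two counters per block, which w.h.p.\ take $o(n)$ bits in total. An insertion reads $O(\sqrt\Lambda)$ of them.

\begin{Ther}\label{quota}
For every constant $\alpha\in(0,1)$, w.h.p., the largest cluster produced by \textsc{Quota} has at most $(1+o(1))(1-\alpha)^{-1}\log_2\log n$ cells.
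\end{Ther}

\begin{proof}
By \eqref{chernoff}, a given key is marked with probability at most
\[
\prob{\bin(m,b/n)\ge Q}\le e^{-b^{1/3}/3}=o(\Lambda^{-5}).
\]
The weights are bounded and $m=O(K)$, so Lemma \ref{reserve} applies. Hence, w.h.p., fewer than $rQ+h\le(r-1)b$ keys land in each window. If a cluster had $(r-1)b$ cells or more, its first $(r-1)b$ cells would lie in one window. By (F2), at least $(r-1)b$ keys would have landed there, a contradiction.
\end{proof}

\subsection{Spreading the Empty Cells: algorithm \textsc{Envelope}}

When $\eps$ is small, the first initial cell is no longer a good default. The number of keys landing in a window would fluctuate by about $\sqrt{\Lambda/\eps}$, which can far exceed the reserve. We now construct a default rule that works for all $\eps$.

Let $J$ be the least positive integer with $128^JK\ge n$. Put $k_0=n$, and $k_j=128^{J-j}K$ for $1\le j\le J$. \emph{Phase} $j$ consists of the next $q_j=k_{j-1}-k_j$ keys. It leaves a set $E_j$ of $k_j$ empty cells, of density $\delta_j=k_j/n$; the set $E_0$ is the whole table.

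We regard sets of cells and functions of cells as $n$-periodic on $\mathbb Z$. The \emph{profile} $G_j$ is the periodic function defined, up to an irrelevant additive constant, by
\begin{equation}\label{profile}
|E_j\cap(z,y]|=\delta_j(y-z)+G_j(y)-G_j(z)\qquad(z\le y).
\end{equation}
Its \emph{envelope} is its least $(\delta_j/4)$-Lipschitz majorant,
\begin{equation}\label{envelope}
H_j(x)=\max_{y\in\mathbb Z}\left\{G_j(y)-\tfrac14\delta_j|x-y|\right\}.
\end{equation}
Throughout phase $j$, algorithm \textsc{Envelope} applies Lemma \ref{thin} with
\[
\rho_j(x)=1+\frac{n}{q_j}\bigl(H_{j-1}(x)-H_{j-1}(x-1)\bigr).
\]
This is legitimate. The average of $\rho_j$ is $1$ by periodicity. We have $\rho_1\equiv1$ because $G_0$ is constant, and $|\rho_j-1|\le k_{j-1}/(4q_j)\le1/2$ for $j\ge2$. Given the earlier phases, the landing cells in phase $j$ are therefore independent with distribution $\rho_j/n$.

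\begin{Def}
A cell $x$ is \emph{$(v,\gamma)$-regular after phase $j$} if
\[
G_j(z)-G_j(x)\le4v+\gamma\delta_j|z-x|\qquad\text{for all } z\in\mathbb Z .
\]
\end{Def}

By \eqref{profile}, an interval of length $l$ whose last cell is regular contains at least $(1-\gamma)\delta_jl-4v$ empty cells.

\begin{Ther}\label{regular}
For every $0\le j\le J$, every cell $x$, and all $v>0$ and $0<\gamma\le1/8$, algorithm \textsc{Envelope} satisfies
\[
\prob{x\text{ is not }(v,\gamma)\text{-regular after phase }j}\le16\,e^{-\gamma v/256}.
\]
\end{Ther}

We first prove two lemmas about a single phase $j\ge1$. Condition on the earlier phases. Write $E,G,H,\delta$ for the objects with index $j-1$, and $E',G',\delta',q$ for those with index $j$. Let $a(y)$ be the number of keys of the phase that land at $y$. Its mean is
\[
\mu(y)=q/n+H(y)-H(y-1)\le\tfrac32\delta\le192\,\delta' .
\]
Define the \emph{noise} $Z$, up to an additive constant, by $Z(y)-Z(y-1)=\mu(y)-a(y)$. It is periodic.

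The first lemma is the classical description of empty cells as the records of a walk (see, e.g., \cite{CL}), applied to a table that is already partly filled.

\begin{Lem}\label{record}
Up to an additive constant,
\[
G'(z)=\max_{y\le z}\left\{Z(y)-\bigl(H(y)-G(y)\bigr)-\delta'(z-y)\right\}.
\]
\end{Lem}

\begin{proof}
Since $\delta'=\delta-q/n$, the function $S(y)=\delta'y+G(y)-H(y)+Z(y)$ has increments $S(y)-S(y-1)=\ind{y\in E}-a(y)$. Let $f(y)\ge0$ be the number of keys of the phase that move from $y$ to $y+1$. Counting the keys that visit $y$ gives
\[
f(y-1)+a(y)=f(y)+\ind{y\in E}-\ind{y\in E'} .
\]
So $F=S+f$ has increments $\ind{y\in E'}$, and we may take $G'(z)=F(z)-\delta'z$. For $y\le z$ we have $F(z)\ge F(y)\ge S(y)$. Both inequalities are equalities when $y$ is the last point of $E'$ at or before $z$, because then $f(y)=0$. Hence $F(z)=\max_{y\le z}S(y)$.
\end{proof}

\begin{Lem}\label{noise}
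Fix $x$, $v>0$ and $0<\gamma\le1$. With conditional probability at least $1-8e^{-\gamma v/256}$,
\begin{equation}\label{quiet}
|Z(y)-Z(x)|\le v+\gamma\delta'|y-x|\qquad\text{for all } y\in\mathbb Z .
\end{equation}
\end{Lem}

\begin{proof}
By periodicity we need only consider $|y-x|<n$. Split the failure of \eqref{quiet} into four events, according to the signs of $y-x$ and of $Z(y)-Z(x)$.

Suppose first that the number of keys in the phase is Poisson with mean $q$, with $\mu$ unchanged. The $a(y)$ in one period are then independent Poisson variables with means $\mu(y)$. For $s=\gamma/256$,
\[
\log\Exp{e^{\pm s(\mu(y)-a(y))}}\le\mu(y)s^2\le s\gamma\delta' .
\]
Hence $\exp\bigl(\pm s(Z(y)-Z(x))-s\gamma\delta'|y-x|\bigr)$ is a supermartingale starting at $1$ as $y$ moves away from $x$, in either direction, for fewer than $n$ steps. By the maximal inequality, each of the four events has probability at most $e^{-sv}$.

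The probability of each event is a monotone function of the number of keys, and the integer $q$ is a median of the Poisson distribution with mean $q$. Returning to exactly $q$ keys therefore multiplies the bound by at most $2$ (cf.\ \cite[Chapter 5]{MU}).
\end{proof}

Lemma \ref{record} explains the choice of $\rho_j$. The old profile enters only through the nonnegative gap $H-G$, and one nearby zero of this gap is enough to make it harmless.

\paragraph{Proof of Theorem \ref{regular}.}
We use induction on $j$. The case $j=0$ is trivial, so let $j\ge1$. Call $y$ a \emph{contact point} if $H(y)=G(y)$.

We first show that $x$ is $(v,\gamma)$-regular after phase $j$ if \eqref{quiet} holds and there is a contact point
\begin{equation}\label{contact}
y_0\in[\,x-v/\delta',\ x\,].
\end{equation}
Normalize $Z(x)=0$, and normalize $G'$ by the formula of Lemma \ref{record}. As $H\ge G$, every $z$ satisfies
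\[
G'(z)\le\max_{y\le z}\{v+\gamma\delta'|y-x|-\delta'(z-y)\}\le v+\gamma\delta'|z-x| .
\]
On the other hand, the term $y=y_0$ gives
\[
G'(x)\ge Z(y_0)-\delta'(x-y_0)\ge-v-(1+\gamma)\delta'(x-y_0)\ge-3v .
\]
Subtracting the two bounds proves regularity.

If $j=1$, every point is a contact point, and Lemma \ref{noise} finishes the proof. Let $j\ge2$, so that $\delta=128\delta'$. Put $D=\floor{v/(2\delta')}$ and $x_0=x-D$. We claim that a contact point \eqref{contact} exists if $x_0$ is $(2v,\gamma)$-regular after phase $j-1$.

Let $y_0$ attain the maximum in \eqref{envelope} for $H(x_0)$. Then
\[
H(y_0)\le H(x_0)+\tfrac14\delta|y_0-x_0|=G(y_0),
\]
so $y_0$ is a contact point. From $H(x_0)\ge G(x_0)$ and the regularity of $x_0$,
\[
\tfrac14\delta|y_0-x_0|\le G(y_0)-G(x_0)\le8v+\tfrac18\delta|y_0-x_0| .
\]
Thus $|y_0-x_0|\le64v/\delta=v/(2\delta')$. Being an integer, this distance is at most $D$, and \eqref{contact} follows.

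Put $p=e^{-\gamma v/256}$. By the induction hypothesis at the deterministic cell $x_0$ and by Lemma \ref{noise}, the cell $x$ fails to be regular with probability at most $16p^2+8p$. This is at most $16p$ if $p\le1/2$, and for $p>1/2$ there is nothing to prove.
\hfill$\square$

\subsection{Arbitrary Load: algorithm \textsc{Shadow}}

Set
\[
\gamma=\sqrt{\frac{\log\Lambda}{\Lambda}},\qquad
v=2048\sqrt{\Lambda\log\Lambda},\qquad
L=\ceil{\frac1\eps\left(1+\frac{h+1+4v}{1-\gamma}\right)} .
\]
For large $K$ we have $\gamma\le1/8$ and $h\le L\le2\Lambda/\eps<n$. The windows are now all intervals of $L$ cells.

Algorithm \textsc{Shadow} simulates \textsc{Envelope} on all the keys, with their true initial cells, in a bit array called the \emph{shadow table}. A cell is \emph{crowded} if it lies in a window that has at most $h$ empty cells in the shadow table. When a key arrives, the simulation proposes one of its two initial cells.
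\begin{enumerate}
\item If the proposed cell is not crowded, the key is unmarked and lands there in the real table.
\item Otherwise the key is marked, and the reserve rule selects its landing cell in the real table.
\item In both cases, the key then lands at the proposed cell in the shadow table.
\end{enumerate}
The real table has no influence on the shadow table, so Theorem \ref{regular} applies to the latter.

\begin{Ther}\label{main}
W.h.p., every cluster produced by \textsc{Shadow} has fewer than
\[
L=\frac{\Lambda+O(\sqrt{\Lambda\log\Lambda})}{1-\alpha}
\]
cells. Consequently, every insertion probes at most $L$ cells of the hash table, and every search probes at most $2L$.
\end{Ther}

\begin{proof}
Fix a cell $x$ and a phase $j$, and let $A=\delta_j/\eps=128^{J-j}$. Consider the points $x+i\ceil{1/\eps}$, $i\ge0$, that lie in $[x,x+L)$. There are at most $3\Lambda$ of them. Suppose that they are all $(Av,\gamma)$-regular after phase $j$. Any window $(z,z+L]$ containing $x$ contains one of these points $y$ with $y-z\ge L-1/\eps$. By \eqref{profile},
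\[
|E_j\cap(z,y]|\ge(1-\gamma)\delta_j(y-z)-4Av\ge A\bigl((1-\gamma)(\eps L-1)-4v\bigr)\ge h+1 ,
\]
so $x$ is not crowded. Since $\gamma v/256=8\log\Lambda$, Theorem \ref{regular} gives
\[
\prob{x\text{ is crowded after phase }j}\le48\Lambda^{1-8A}.
\]

A crowded cell stays crowded, and the two initial cells of a key are independent of the past. A key of phase $j$ is therefore marked with probability at most $96\Lambda^{1-8A}$. The phase has at most $128AK$ keys, each of weight at most $(128A)^2$. Different phases have different positive integers $A$, so the expected total weight of the marked keys is at most
\[
96\cdot128^3K\sum_{A\ge1}A^3\Lambda^{1-8A}=O(K\Lambda^{-7}).
\]
By Lemma \ref{reserve}, w.h.p.\ fewer than $h$ marked keys land in each window.

Now suppose that the real table has a cluster of at least $L$ cells, and let the window $I$ consist of its first $L$ cells. We claim that the unmarked keys that landed in $I$, if inserted alone, leave at least $h$ cells of $I$ empty. This is clear if there are none. Otherwise, consider the shadow table just after the last of them was inserted. It contains all these keys, with the same landing cells. It also has at least $h$ empty cells in $I$, because the last key was unmarked. The claim follows from (F1).

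By (F2), however, the marked and unmarked keys that landed in $I$ together fill $I$. By (F1), at least $h$ marked keys landed in $I$, an event of probability $o(1)$.
\end{proof}

Theorems \ref{lower} and \ref{main} combine as follows.

\begin{Cor}
Let $\alpha=m/n$ be bounded away from zero, and let $n-m\to\infty$. The smallest maximum cluster size that a two-way linear probing algorithm can achieve w.h.p.\ is
\[
(1+o(1))\,\frac{\log_2\log(n-m)}{1-\alpha}\,,
\]
and the smallest maximum unsuccessful search time is asymptotic to twice this quantity. In particular, all clusters can be kept of size $o(n)$.
\end{Cor}

The condition $n-m\to\infty$ is necessary for the last assertion, since some cluster always has at least $m/(n-m)$ cells.

\subsection*{Other Costs}

The optimal worst case is compatible with good averages. Let $\mathcal G$ be the event that all clusters of \textsc{Shadow} have fewer than $L$ cells and that the marked keys have total weight at most $K\Lambda^{-5}$. We have shown that $\mathcal G$ holds w.h.p. We claim that, given $\mathcal G$, key $t$ has expected displacement $O(n/(n-t))$.

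Indeed, on $\mathcal G$ both bounds hold when key $t$ arrives. At most a fraction $4\Lambda^{-4}/w_t$ of the cells are then at distance less than $L$ from the landing cell of a marked key. Such initial cells contribute $O(L\Lambda^{-4}/w_t)=O(n/(n-t))$ to the expectation. The cluster of any other initial cell holds only unmarked keys, so by (F1) and (F2) it is occupied in the shadow table too. Let $j$ be the phase of key $t$. Theorem \ref{regular}, with parameters $(\delta_jl/8,1/8)$, shows that a given interval of $l$ cells is full in the shadow table with probability at most $16\exp(-2^{-14}\delta_jl)$. The sum over $l$ is $O(1/\delta_j)=O(n/(n-t))$, which proves the claim.

Given $\mathcal G$, a random stored key is thus found in expected time $O(1+\log(1/\eps))$. This is the order obtained in \cite{ABKS}, where no conditioning is needed but $1/\eps=n^{o(1)}$ is assumed.

The probe counts do not include the bookkeeping of \textsc{Shadow}. Its insertions consult the shadow table, the function $\rho_j$ and the landing cells of the marked keys, which take $O(n)$ words if stored naively. Searches use none of these. Our constants are large, and we make no claim about tables of practical size. The true second-order term, between Theorems \ref{lower} and \ref{main}, remains open.

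\section{Algorithm \textsc{WalkFirst} Beyond Half Load}\label{walkSec}

In this section $\alpha$ is constant, and the table is cut into $N=n/\beta$ blocks of size $\beta$. The \emph{load} of a block is the number of keys stored in it. Algorithm \textsc{WalkFirst} \cite{DDM} finds both terminal cells of a key and compares the loads of their blocks, which we call the \emph{terminal blocks}. The smaller load wins, and a fair coin settles ties, including the case where the two blocks coincide.

\begin{Ther}\label{walk}
For every constant $\alpha\in(0,1)$ there is a constant $C$ such that, if
\[
\frac{\log_2\log n+C}{1-\alpha}\le\beta=O(\log\log n),
\]
then w.h.p.\ \textsc{WalkFirst} leaves an empty cell in every block. For the smallest such $\beta$, the maximum unsuccessful search time is w.h.p.\ at most
\[
4\beta-2=\frac{4\log_2\log n}{1-\alpha}+O(1).
\]
\end{Ther}

Time $t$ means the moment after $t$ insertions. Let $\tau$ be the first time at which a block is full, with $\tau=m$ if there is none. Let $\ell_i(t)$ be the load of block $i$. The \emph{suffix} of the block is the run of occupied cells at its right end, and $s_i(t)$ is its length.

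For $t<\tau$, the initial cells with terminal block $i$ are the suffix of block $i-1$ and the first $\beta-s_i(t)$ cells of block $i$. Given the past, the terminal blocks of the next key are therefore independent, with distribution
\begin{equation}\label{bias}
p_i(t)=\frac{\beta+s_{i-1}(t)-s_i(t)}{n}\le\frac2N .
\end{equation}
The witness tree argument of \cite{DDM} uses the bound $2/N$. We show in addition that the suffixes have bounded average length, so that the distribution is nearly uniform. Define the \emph{excess}
\[
X(t)=\sum_{i=1}^N\bigl(\ell_i(t)-t/N\bigr)^+ .
\]
The next two lemmas are proved in the appendix. Their positive constants depend only on $\alpha$, provided that $\beta\to\infty$ and $\beta=O(\log\log n)$.

\begin{Lem}\label{suffix}
W.h.p., $\sum_is_i(t)\le C_1(N+X(t))$ for all $t<\tau$.
\end{Lem}

\begin{Lem}\label{excess}
W.h.p., $X(t)\le C_2N$ for all $t\le\tau$.
\end{Lem}

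What remains is a layered induction whose levels rise with the average load, in the manner of Berenbrink et al.\ \cite{BCSV}.

\paragraph{Proof of Theorem \ref{walk}.}
Put $c=\ceil{64C_2}$, $R=\ceil{m/N}$, $\zeta=N^{-2/3}$ and $a_j=2^{-2^j}/32$. Then $a_0=1/64$ and $a_{j+1}=32a_j^2\le a_j/2$. Round $r$ consists of the keys $t$ with $(r-1)N<t\le\min(rN,\tau)$. Let $b_{r,j}$ be the fraction of blocks with load at least $r+c+j$ at time $\min(rN,\tau)$. We claim that, w.h.p.,
\begin{equation}\label{layers}
b_{r,j}\le a_j+r\zeta\qquad(0\le r\le R,\ j\ge0).
\end{equation}
If $r=0$ or $j>\beta$, then $b_{r,j}=0$. On the event of Lemma \ref{excess}, we also have $b_{r,0}\le C_2/c\le a_0$ for all $r$.

For $1\le r\le R$ and $1\le j\le\beta$, let $U_{r,j}$ count the keys of round $r$ that find, on arrival, that
\begin{enumerate}
\item[(i)] at most a fraction $a_{j-1}+r\zeta$ of the blocks have load at least $r+c+j-1$, and
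\item[(ii)] both their terminal blocks have load at least $r+c+j-1$.
\end{enumerate}
By \eqref{bias}, a key is counted with conditional probability at most
\[
4(a_{j-1}+r\zeta)^2\le\pi:=a_j/4+8R^2\zeta^2 .
\]
So $U_{r,j}$ is dominated by $\bin(N,\pi)$. By \eqref{chernoff}, it exceeds $2N\pi+\log^2N$ with probability at most $e^{-(\log^2N)/3}$. Hence, w.h.p., $U_{r,j}/N\le a_j/2+\zeta$ for all these pairs $(r,j)$.

On these events we prove \eqref{layers} by induction on $r$ and, for fixed $r$, on $j$. A block counted by $b_{r,j}$ either is counted by $b_{r-1,j+1}$, or reached the load $r+c+j$ during round $r$. In the second case, the responsible key satisfies (ii), and it satisfies (i) by the bound on $b_{r,j-1}$. Therefore
\[
b_{r,j}\le b_{r-1,j+1}+U_{r,j}/N\le a_{j+1}+(r-1)\zeta+a_j/2+\zeta\le a_j+r\zeta .
\]

Now take $j^*=\ceil{\log_2\log_2N}$, so that $a_{j^*}\le\zeta$. By \eqref{layers}, up to time $\tau$ at most a fraction $(R+1)\zeta$ of the blocks have load at least $R+c+j^*$. The probability that some key $t\le\tau$ has both terminal blocks among them, while their fraction is that small, is at most $4m(R+1)^2\zeta^2=o(1)$. So w.h.p.\ every load at time $\tau$ is at most
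\[
R+c+j^*\le\alpha\beta+\log_2\log n+c+3 .
\]
With $C=c+4$ this is less than $\beta$. Then no block is full at time $\tau$, and hence $\tau=m$. All clusters have at most $2\beta-2$ cells, which gives the bound on the search time.
\hfill$\square$

\section*{Appendix}

We prove the two lemmas of Section \ref{walkSec}. Here $\eps$ denotes the constant $1-\alpha$.

\paragraph{Proof of Lemma \ref{suffix}.}
The choice made by \textsc{WalkFirst} depends on the initial cells only through their terminal blocks. So, given the past and the block $i$ that receives a key, the landing cell is uniform on the union of the suffix of block $i-1$ and the first $\beta-s_i$ cells of block $i$.

We may therefore generate the process up to time $\tau$ as follows. Give each block its own infinite list of independent uniform cells of that block. For each key, first draw the receiving block $i$, and then draw which of the two parts contains the landing cell. If it is the suffix of block $i-1$, pick a uniform cell there. Otherwise read new entries from the list of block $i$, \emph{rejecting} those in its current suffix, until one is \emph{accepted} as the landing cell.

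Fix a block $i$. Let $r=\ceil{(\alpha+\eps/2)\beta}$, which is at most $(1-\eps/3)\beta$ for large $n$. Let $T_j$ be the number of the first $r$ entries of the list that lie in the last $j$ cells of the block, and define
\[
Y_i=\max\{T_j:\ 0\le j\le\beta,\ T_j\ge j\}.
\]
If $Y_i=y\ge1$, then $y\le r\le\beta$ and $T_y\ge y$. The variable $T_y$ is binomial with mean at most $(1-\eps/3)y$, so \eqref{chernoff} gives $\prob{Y_i=y}\le e^{-\eps^2y/18}$. The $Y_i$ are thus independent with bounded second moments. By Chebyshev's inequality, $\sum_iY_i\le C'N$ w.h.p., where $C'$ depends only on $\alpha$.

It now suffices to show that, for $t<\tau$,
\begin{equation}\label{one}
s_i(t)\le\frac2\eps\Bigl(Y_i+(\ell_i(t)-t/N)^+\Bigr).
\end{equation}
Consider any moment up to time $t$ at which at most $r$ entries of the list have been processed. Let $s$ be the suffix length, and let $f$ be the number of rejected entries, at that moment. The cell before the suffix is empty, so the $s$ keys stored in the suffix landed in it, and they come from accepted entries. The rejected entries also lie in the suffix, because it never shrinks. Hence $T_s\ge s+f$, which implies $s+f\le Y_i$. In particular, at most $\ell_i(t)+Y_i$ entries have been processed.

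If $\ell_i(t)+Y_i<r$, it follows that the $r$-th entry is not reached by time $t$, and then $s_i(t)\le Y_i$. Otherwise, as $t/N\le\alpha\beta$, we have $Y_i+(\ell_i(t)-t/N)^+\ge\eps\beta/2$, while $s_i(t)\le\beta$. In both cases \eqref{one} holds.
\hfill$\square$

\paragraph{Proof of Lemma \ref{excess}.}
We compare \textsc{WalkFirst} with the greedy process on $N$ bins. Keep both load vectors sorted in nonincreasing order. A step of either process draws two positions, adds one to the load at the larger position, and sorts again. Sorting does not increase the $\ell^1$ distance between two vectors. So this distance does not increase in a step where the two vectors use the same pair of positions, and it increases by at most $2$ in any step.

Let $X^*(t)$ be the excess of the greedy process. It is a function of $t$ independent pairs of positions, and by the preceding remark, changing one pair changes it by at most $2$. Theorem \ref{ptw} and the bounded differences inequality \cite{McD} give
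\[
\prob{X^*(t)>(C_0+1)N}\le e^{-N^2/(2n)} .
\]
Thus, w.h.p., $X^*(t)\le(C_0+1)N$ for all $t\le m$.

For $t<\tau$, the distribution \eqref{bias} is within total variation distance $\sum_is_i(t)/n$ of the uniform one. We can therefore couple the processes so that their pairs of positions at step $t+1$ differ with conditional probability
\[
\pi_t\le\frac2n\sum_is_i(t).
\]
Set $\pi_t=0$ for $t\ge\tau$, and let $B(t)$ count the steps up to $\min(t,\tau)$ at which the pairs differ. Then
\[
X(t)\le X^*(t)+2B(t)\qquad(t\le\tau).
\]

The martingale $B(t)-\sum_{u<t}\pi_u$ has variance at most $n$ at time $m$. By Kolmogorov's maximal inequality, it stays below $N$ with probability at least $1-n/N^2=1-o(1)$. The event in Lemma \ref{suffix} depends only on the trajectory of \textsc{WalkFirst}, so it holds w.h.p.\ in this coupling too. On the intersection of these events, $\pi_u\le C_3(N+B(u))/n$ for all $u$, where $C_3$ depends only on $\alpha$. Hence
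\[
N+B(t)\le2N+\frac{C_3}{n}\sum_{u<t}\bigl(N+B(u)\bigr)\qquad(t\le m).
\]
By induction, $N+B(t)\le2N(1+C_3/n)^t\le2e^{C_3}N$. The lemma follows with $C_2=C_0+1+4e^{C_3}$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ANS} Y.~Arbitman, M.~Naor and G.~Segev, Backyard cuckoo hashing: constant worst-case operations with a succinct representation, \emph{Proc.\ FOCS}, 2010.

\bibitem{ABKU} Y.~Azar, A.~Z.~Broder, A.~R.~Karlin and E.~Upfal, Balanced allocations, \emph{SIAM J.\ Comput.} 29 (1999), 180--200.

\bibitem{ABKS} A.~Azarmehr, M.~A.~Bender, W.~Kuszmaul and R.~Silver, The power of two-choice linear probing, arXiv:2610.00688, 2026.

\bibitem{Tiny} M.~A.~Bender, A.~Conway, M.~Farach-Colton, W.~Kuszmaul and G.~Tagliavini, Tiny pointers, \emph{Proc.\ SODA}, 2023; and Iceberg hashing: optimizing many hash-table criteria at once, \emph{J.\ ACM} 70 (2023).

\bibitem{BCSV} P.~Berenbrink, A.~Czumaj, A.~Steger and B.~V\"ocking, Balanced allocations: the heavily loaded case, \emph{SIAM J.\ Comput.} 35 (2006), 1350--1385.

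\bibitem{CL} P.~Chassaing and G.~Louchard, Phase transition for parking blocks, Brownian excursion and coalescence, \emph{Random Structures Algorithms} 21 (2002), 76--119.

\bibitem{DDM} K.~Dalal, L.~Devroye and E.~Malalla, Two-way linear probing revisited, \emph{Algorithms} 16 (2023), article 500; arXiv:2309.05308.

\bibitem{DFGR} R.~Dwivedi, O.~N.~Feldheim, O.~Gurel-Gurevich and A.~Ramdas, The power of online thinning in reducing discrepancy, \emph{Probab.\ Theory Related Fields} 174 (2019), 103--131; arXiv:1608.02895.

\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, Addison-Wesley, 1973.

\bibitem{Malalla} E.~Malalla, \emph{Two-way Hashing with Separate Chaining and Linear Probing}, Ph.D.\ thesis, McGill University, 2004.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

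\bibitem{MU} M.~Mitzenmacher and E.~Upfal, \emph{Probability and Computing}, Cambridge University Press, 2005.

\bibitem{PTW} Y.~Peres, K.~Talwar and U.~Wieder, Graphical balanced allocations and the $(1+\beta)$-choice process, \emph{Random Structures Algorithms} 47 (2015), 760--775.

\bibitem{Pittel} B.~Pittel, Linear probing: the probable largest search time grows logarithmically with the number of records, \emph{J.\ Algorithms} 8 (1987), 236--249.

\bibitem{TW} K.~Talwar and U.~Wieder, Balanced allocations: a simple proof for the heavily loaded case, \emph{Proc.\ ICALP}, 2014; arXiv:1310.5367.

\end{thebibliography}

\end{document}
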